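\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\sweep}{\mathrm{sweep}}
\newcommand{\ray}[1]{\overrightarrow{#1}}
\newcommand{\sind}[1]{\langle #1\rangle}

\title{Contiguous Boundary Guarding of Polygons with Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In contiguous boundary guarding, the boundary of a polygon is to be covered by the fewest chains such that each chain is visible from one guard. For simple polygons the problem has complexity $\Theta(n\log n)$. For polygons with holes it was only known to be solvable in polynomial time. We present an exact algorithm for polygons with $n$ vertices and $h$ holes. For any fixed $\delta>0$ it takes optimal $O(n\log n)$ time when $h\le n^{1/2-\delta}$. For every $h$ it takes $O((nh)^{2/3}+n\log^4 n)$ expected time, which is always $O(n^{4/3})$.

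We also show that Hopcroft's problem with $n$ lines and $h$ points reduces to guarding a polygon with $O(n)$ vertices and $h$ holes. Thus any improvement of the term $(nh)^{2/3}$ would carry over to Hopcroft's problem.
\end{abstract}

\section{Introduction}

The {\em art gallery problem} asks how few points suffice to see all of a given polygon. It is $\exists\mathbb{R}$-complete~\cite{AAM}, and it remains so if only the boundary has to be seen~\cite{Stade}. In 2024 Shermer proposed the {\em contiguous} variant, in which each guard is responsible for one connected portion of the boundary. Biniaz, Maheshwari, Mitchell, Odak, Polishchuk, and Shermer~\cite{BMMOPS} solved it for simple polygons in $O(n^6\log n)$ time. Two other polynomial algorithms were found at the same time~\cite{MRSS,RSZ}; see the joint paper~\cite{merged}. De Berg, Conradi, van der Hoog, and Rotenberg~\cite{BCHR} later reduced the time to $O(n\log n)$ and proved a matching lower bound.

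Much less is known when the gallery has holes. Merrild, Rysgaard, Schou, and Svenning~\cite{MRSS} noted that their algorithm does not handle holes, and they asked for the complexity of this case. Robson, Spalding-Jamieson, and Zheng~\cite{RSZ} remarked that their method does extend to holes. It gives a polynomial bound of high degree; already for simple polygons it is listed in~\cite{BCHR} as $O(n^6\log n)$. We know of no faster algorithm, even for one hole.

\subsection{Our results}

Let $P$ have $n$ vertices and $h$ holes. In Section~\ref{sec:alg} we compute a minimum contiguous guarding of $P$
\begin{itemize}
\item deterministically in $O(n\log n)$ time if $h\le n^{1/2-\delta}$, for any fixed $\delta>0$, and
\item in $O((nh)^{2/3}+n\log^4 n)$ expected time for every $h$.
\end{itemize}
The first bound contains that of~\cite{BCHR} as the case $h=0$, and it is optimal by their lower bound. We do not assume general position.

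In Section~\ref{sec:lower} we give a reduction from {\em Hopcroft's problem}, which asks whether one of $h$ given points lies on one of $n$ given lines. For $h\le n$, the best published bound for that problem is $O((nh)^{2/3}+n\log n)$~\cite{CZ}, and Erickson~\cite{Erickson} proved that partitioning algorithms need $\Omega((nh)^{2/3})$ time. Our running time meets the former bound when $h\le n^{1/2-\delta}$ or $h\ge\sqrt n\log^6 n$. In between it is larger by a factor of at most $\log^3 n$. The reduction is evidence of optimality, and not an unconditional lower bound.

The algorithm looks at the obstacles only through one query, which grows a triangle until it is stopped. Our main point is that $O(n)$ such queries suffice, whatever the holes are. The count rests on a combinatorial lemma proved in Section~\ref{sec:count}. The queries are answered in Section~\ref{sec:sweeps}.

\subsection{Related work and results}

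\subparagraph*{Starting points}
The greedy algorithm repeatedly covers a longest possible chain, and it uses at most one guard too many. The algorithms of~\cite{BMMOPS,BCHS,BCHR} find a small set of starting points, one of which makes it optimal. The proofs rely on the fact that a chord cuts a simple polygon in two. This fails with holes, and we use no such set.

\subparagraph*{The greedy function}
Robson et al.~\cite{RSZ} describe the greedy step as a piecewise M\"obius function and compose it with itself. A similar composition was used for nested convex polygons by Aggarwal et al.~\cite{ABOSY}. For simple polygons, de Berg et al.~\cite{BCHR} obtain a description with $O(n)$ pieces. From~\cite{BCHS,BCHR} we take the use of the intersection of the halfplanes of a chain, and its maintenance in a sliding window. Our front and rear centers correspond roughly to their good and bad guards. Where they use shortest paths in a simple polygon, we use an identity between winding numbers that holds regardless of holes.

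\subparagraph*{Range searching}
Our data structures combine corridor decompositions~\cite{KMM}, hereditary segment trees~\cite{CEGS}, a random-order search in the spirit of Chan~\cite{Chan}, and the halfplane counting structure of Chan and Zheng~\cite{CZ}.

\subsection{Preliminaries}

The polygon $P$ is a closed connected region whose boundary $\partial P$ consists of $h+1$ disjoint simple {\em cycles}. Each cycle is directed so that $P$ is on its left. We write $\mathcal O$ for the open set $\mathbb R^2\setminus P$. A {\em chain} is a connected portion of a cycle. A point $g$ {\em covers} a chain if $gp\subseteq P$ for every point $p$ of the chain. A {\em guard} is a point together with one chain that it covers. A {\em contiguous guarding} is a set of guards whose chains have union $\partial P$. As in~\cite{MRSS}, several guards may stand at the same point. Hence each cycle can be optimized separately, with the other cycles acting as obstacles.

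We work on the real RAM, as in~\cite{BCHR}. The symbol $\eps$ denotes a positive infinitesimal. To evaluate a procedure at $x+\eps$, we decide each comparison by its outcome for all sufficiently small $\eps>0$. This costs a constant factor.

\section{A Reduction from Hopcroft's Problem}
\label{sec:lower}

\begin{theorem}
\label{thm:lower}
Let $N$ distinct lines and $M\le N$ distinct points be given by $b$-bit rationals. With $O(N\log N)$ arithmetic operations one can construct a polygon with $O(N)$ vertices, $M$ holes, and $O(b)$-bit coordinates that has a contiguous guarding with $2N+2M+4$ guards if and only if no point lies on a line.
\end{theorem}

\begin{proof}
After a shear and a translation, every line is a graph $y=\ell(x)$, and all the points and all crossings of the lines have $x>1$. Choose $X,Y=2^{O(b)}$ such that the points have $x<X-2$, and such that $|y|<Y-2$ at the points and on the lines over $[-1,X+1]$. Let $\eta=2^{-cb}$ for a large constant $c$. From the rectangle $[-1,X+1]\times[-Y,Y]$ we cut out
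\begin{itemize}
\item four {\em teeth}, given by $|y|>Y-1$ and $x\in(0,\eta)\cup(X,X+\eta)$;
\item for each line $\ell$, two more teeth, given by $x<0$ and $2\eta<|y-\ell(x)|<3\eta$;
\item for each line $\ell$, a {\em spike}, given by $x<0$ and $|y-\ell(x)|<\eta\frac{X-x}{X+1}$;
\item for each point, an open triangle of diameter at most $\eta$ that contains it.
\end{itemize}
For large $c$ the holes are disjoint, the strips $|y-\ell(x)|\le3\eta$ are disjoint over $[-1,0]$, and a hole meets a strip only if its point lies on the line. Sorting the lines by $\ell(0)$ gives the order of the vertices.

Each hole needs exactly two guards. Every tooth has a {\em tip} between two parallel sides, and no point sees pieces of both sides. Deleting the tips splits the outer cycle into $2N+4$ chains, which we call {\em bays}. No guard covers pieces of two bays. So at least $2N+2M+4$ guards are needed, and more if some bay cannot be covered by one guard.

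A bay without a spike lies on the boundary of a convex subset of $P$. Its last vertex covers it together with the next tip. Consider the bay that contains the spike of $\ell$. The lines through the two long sides of the spike meet at $A=(X,\ell(X))$. If no point lies on $\ell$, then the strip of $\ell$ has no hole, and $A$ covers the bay together with the next tip. Conversely, a point $g$ that covers the bay lies in the cone beyond $A$ between these two lines. The triangle spanned by $g$ and the side of the spike on $x=0$ then contains $A$, and hence all of $\ell$ over $[0,X]$. This triangle lies in $P$, so no input point is on $\ell$.
\end{proof}

\section{Preliminaries for the Algorithm}
\label{sec:prelim}

The query $\sweep(A,B,C)$ reports failure if $AB\not\subseteq P$. Otherwise it returns the last point $Y$ of the segment $BC$ such that the triangle $ABY$ lies in $P$, together with a vertex of $P$ that stops the triangle, if there is one. The triangle may be degenerate. For $A=B$ the query is ray shooting.

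For an edge $e$, let $\ell(e)$ be its directed line and $H(e)$ the closed halfplane on its left. The {\em extension} of $e$ is the maximal segment in $P$ that contains $e$. Using $O(n)$ sweeps, we turn the endpoints of all extensions into vertices. Until the end of Section~\ref{sec:count}, vertices and edges are those of this subdivided boundary.

If $h=0$ and $P$ is star-shaped, which can be tested in linear time~\cite{LP}, then one guard suffices. Otherwise no point covers a whole cycle, and we assume this from now on.

Fix a cycle with $m$ edges. We parametrize it by a map $\gamma$ on $\mathbb R$ with period $m$, such that the vertices are $p_i=\gamma(i)$ for $i\in\mathbb Z$ and $\gamma$ is linear on each edge $e_i=p_ip_{i+1}$. We write $[x,y]$ for the chain from $u=\gamma(x)$ to $v=\gamma(y)$. The letters $u$ and $v$ always denote the endpoints of the chain under discussion. Let $K(x,y)$ be the intersection of the halfplanes $H(e)$ over the edges $e$ that share a segment with $[x,y]$.

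Let $\sind{A,B,C}$ be the indicator function of the triangle $ABC$, with sign $+$ if the triangle is counter-clockwise and $-$ if it is clockwise. It is zero for a degenerate triangle. Relations between such functions are meant outside finitely many lines. For a chain and a point $g$, put
\[
\Phi_g=\sum_{pq}\sind{g,p,q},
\]
where $pq$ ranges over the directed segments of the chain. This is the winding number of the closed curve formed by $gu$, the chain, and $vg$. Hence any two points $g,g'$ satisfy
\begin{equation}
\label{eq:wind}
\Phi_{g'}-\Phi_g\;=\;\sind{g',u,v}-\sind{g,u,v}\;=\;\sind{u,g,g'}-\sind{v,g,g'}.
\end{equation}
If $g\in K(x,y)$, then all terms of $\Phi_g$ are nonnegative. We call $g$ a {\em center} of $[x,y]$ if $g\in K(x,y)$ and $\Phi_g$ vanishes on $\mathcal O$. For $x\le c\le y$, a point is a center of $[x,y]$ exactly when it is a center of both $[x,c]$ and $[c,y]$. The set of triples $(g,x,y)$ such that $g$ is a center of $[x,y]$ is closed.

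\begin{lemma}
\label{lem:center}
A point that covers a chain is a center of it. A center covers the chain, unless the chain is straight and the center is on its line. Thus a chain can be covered if and only if it has a center.
\end{lemma}

\begin{proof}
The first statement is immediate. A center $g$ covers every segment $pq$ of the chain that is not collinear with it. It covers a collinear segment as soon as it sees one of its points. So $g$ covers the chain if some segment is not collinear with $g$, or if $g$ is on the chain. Otherwise the chain lies on a ray from $g$, and then $u$ covers it.
\end{proof}

In particular, a chain with $x<y$ that has a center satisfies $y-x<m$ and $u\ne v$. We call a point {\em front} if it is strictly left of the directed line $\ray{uv}$, and {\em rear} if it is strictly right of it. The next lemma says that one center of a chain determines all the others.

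\begin{lemma}
\label{lem:exchange}
Let $g$ be a center of $[x,y]$, where $x<y$. A point $g'\in K(x,y)$ is a center if and only if $\sind{g',u,v}\le\sind{g,u,v}$ on $\mathcal O$. Given $g$, we can test this with $O(1)$ sweeps. With two sweeps we can also find an intersection $W$ of at most two closed halfplanes such that the centers that are not front form the set $K(x,y)\cap W$.
\end{lemma}

\begin{proof}
By~\eqref{eq:wind}, on $\mathcal O$ we have $0\le\Phi_{g'}=\sind{g',u,v}-\sind{g,u,v}$. This gives the criterion. The region where the difference is positive is a union of $O(1)$ triangles, and each is tested by a sweep.

If $g$ is not rear, or if the triangle $ugv$ lies in $P$, let $W$ be the closed halfplane right of $\ray{uv}$. Otherwise a point $g'$ that is not front satisfies the criterion exactly when the triangle $ug'v$ contains $\mathcal O\cap\triangle ugv$. The queries $\sweep(u,g,v)$ and $\sweep(v,g,u)$ give the smallest triangle $upv$ that contains this set. Then $W$ is the wedge at $p$ opposite to that triangle.
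\end{proof}

Let $g\in K(x,y)\setminus\{u,v\}$. As a point runs along the chain, its direction from $g$ turns counter-clockwise. If the chain passes through $g$, we let the direction turn counter-clockwise through the sector that $\mathcal O$ occupies at $g$.

\begin{lemma}
\label{lem:turn}
Let $g$ be a center of $[x,y]$, where $x<y$.
\begin{enumerate}
\item[(a)] If $g$ is front or rear, the direction turns by at most $2\pi$ in total. If $g$ is front, it turns by less than $\pi$.
\item[(b)] Let $g\in\ell(e)$ for an edge $e$ that meets the chain. If a point $q$ of the chain is on $\ell(e)$ and is not a vertex, then the edge containing $q$ lies on $\ell(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:center}, $g$ covers the chain. If the total exceeded $2\pi$, some ray from $g$ would cross the chain twice, or would cross it after starting into $\mathcal O$. The farther crossing would be invisible. The total is congruent modulo $2\pi$ to the angle from $\ray{gu}$ to $\ray{gv}$, which gives the second claim.

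(b) Suppose that the edge of $q$ crosses $\ell(e)$. Then $g$ covers the chain, by the proof of Lemma~\ref{lem:center}. So $g$ sees $q$ and a point of $e$, and the extension of $e$ contains $q$. It cannot continue past $q$. Hence $q$ is a vertex, a contradiction.
\end{proof}

\section{An Exact Algorithm}
\label{sec:alg}

Let $f(x)$ be the largest $y$ such that $[x,y]$ can be covered. The function $f$ is nondecreasing and right-continuous, and $f(x+m)=f(x)+m$. Since $p_i$ covers $[i-1,i+1]$, we have $f(x)>x+1$.

\subparagraph*{Algorithm {\normalfont (in outline)}.}
We slide a window of edges around the cycle, and we always know a center of the current chain. In each window the useful centers are two vertices and $O(1)$ boundary paths of a convex polygon. Following these paths describes $f$ by M\"obius pieces, at a cost of $O(1)$ sweeps per piece. We then compose $f$ with itself to find the best starting point.

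\subsection{Cells and tracks}

A {\em cell} is a pair $(i,j)$ of integers with $i<j$ such that $[i,j]$ has a center. Its chains are those $[x,y]$ with $i-1\le x\le i$ and $j\le y\le j+1$. Its {\em core} $K$ is the intersection of $K(i-1,j+1)$ with a fixed box that contains $P$ in its interior. Let $G$ be the set of centers of $[i,j]$ that lie in $K$. The cell is {\em live} if $G\neq\emptyset$. For $g\in G$, let $[a(g),b(g)]$ be the largest chain of the cell that has center $g$. It is found with at most two sweeps.

We direct the sides of $K$ counter-clockwise; a segment has two sides and a point has none. A {\em rail} is a side whose line has both $\gamma(i-\eps)$ and $\gamma(j+\eps)$ strictly on its left. A {\em track} is a component of the set of points of $G$ that lie on rails. We regard it as a directed path, cutting it anywhere if it is closed. By Lemma~\ref{lem:center}, a side of the box contains at most one point of $G$. So every edge of a track lies on $\ell(e)$, with the same direction, for some edge $e$ of $[i,j]$.

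A vertex of $K$ is {\em extreme} if it is a rightmost point of $K$ with respect to $\ray{p_ip_j}$. There are at most two extreme vertices. The {\em candidates} of the cell are the points of its tracks and the extreme vertices that lie in $G$.

\begin{lemma}
\label{lem:front}
Let $g\in K$ be a front center of a chain $[x,y]$ of the cell. Then $g$ is on no rail. Moreover, there is no edge $e$ of $[i-1,j+1]$ such that $\ell(e)$ contains $g$ and has $u$ and $v$ strictly on the same side.
\end{lemma}

\begin{proof}
We have $g\in P$, so in either situation $g\in\ell(e)$ for an edge $e$ of $[i,j]$. Along $[x,y]\cup[i-\eps,j+\eps]$, the direction from $g$ goes from an open side of $\ell(e)$ to a direction of $\ell(e)$, attained on $e$, and then back to the same side. So it turns by more than $\pi$. This contradicts Lemma~\ref{lem:turn}(a).
\end{proof}

\begin{lemma}
\label{lem:tracks}
A cell has $O(1)$ tracks, and $a$ and $b$ are nondecreasing along each of them. Given $K$ in a search tree and any center of $[i,j]$, the candidates can be found with $O(1)$ sweeps and $O(\log n)$ time.
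\end{lemma}

\begin{proof}
The sides of $K$ that have a given point strictly on their left are consecutive. So the rails form at most two paths, which are found by tangent queries. By Lemmas~\ref{lem:exchange} and~\ref{lem:front}, the tracks are the parts of these convex paths in $W$. Lemma~\ref{lem:exchange} also tests the extreme vertices.

Let $g$ precede $g'$ on an edge of a track that lies on $\ell(e)$, and let $\gamma(c)$ be a point of $e$. By Lemma~\ref{lem:turn}(b), the point $v=\gamma(b(g))$ is in $H(e)$. For the chain $[c,b(g)]$, identity~\eqref{eq:wind} gives $\Phi_{g'}-\Phi_g=-\sind{v,g,g'}\le0$. So $g'$ is a center of this chain, and $b(g')\ge b(g)$. The proof for $a$ is symmetric.
\end{proof}

\begin{lemma}
\label{lem:candidates}
If a chain $[x,y]$ of a cell has a center in $K$, then some candidate is a center of it.
\end{lemma}

\begin{proof}
The candidates form a compact set, so by taking limits we may assume that $x>i-1$ and $y<j+1$. For $t\in[0,1]$, let $u_t$ and $v_t$ be the endpoints of the subchain $[(1-t)x+ti,\,(1-t)y+tj]$. Among the centers of $[x,y]$ in $K$, let $g$ be rightmost with respect to $\ray{uv}$. Lemma~\ref{lem:turn}(b) gives the following.
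\begin{quote}
$(*)$ If $g\in\ell(e)$ for an edge $e$ of $[i-1,j+1]$, then for $0\le t<1$ each of $u_t$ and $v_t$ stays strictly left of $\ell(e)$, stays strictly right of it, or stays on it.
\end{quote}
Suppose that $g$ is on a side of $K$ along such a line $\ell(e)$, and that $u_t$ and $v_t$ are strictly left of it for some $t<1$. By $(*)$ this side is a rail, so $g$ is a candidate. Assume from now on that this does not happen.

We claim that $g$ is a rightmost point of $K$. Suppose not. Then $g$ is not on the line $uv$, since by Lemma~\ref{lem:exchange} every rear point of $K$ would be a center. Hence $g\in P$. Let $T$ be the cone of vectors that point from $g$ into $K$. Let $D$ be the cone spanned by $u-g$ and $v-g$ if $g$ is front, and by $g-u$ and $g-v$ if $g$ is rear. Every nonzero vector of $D$ points strictly to the right, and a small move along it does not increase $\sind{g,u,v}$. By Lemma~\ref{lem:exchange} and the choice of $g$, we have $T\cap D=\{0\}$.

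Take $d\in T$ pointing strictly to the right, take $d'\in D\setminus\{0\}$, and let $d''$ be the last vector of the segment from $d$ to $d'$ that is in $T$. Then $d''$ points along a side of $K$ on a line $\ell(e)$, and $d'$ points out of $H(e)$. Since $d''$ points strictly to the right, neither $d''$ nor $-d''$ is in $D$. So all nonzero vectors of $D$ point out of $H(e)$. If $g$ is front, then $u$ and $v$ are strictly right of $\ell(e)$, contrary to Lemma~\ref{lem:front}. If $g$ is rear, they are strictly left of it, contrary to our assumption. This proves the claim.

Let $F_t$ be the set of rightmost points of $K$ with respect to $\ray{u_tv_t}$, so $g\in F_0$. Suppose that for some $t<1$ the set $F_t$ is a side containing $g$. It lies on a line $\ell(e)$ with the direction of $\ray{u_tv_t}$. (If $g\notin P$, this is the line of the chain, by Lemma~\ref{lem:center}.) The points $u_t,v_t$ are not strictly left of $\ell(e)$, by assumption. They are not strictly right of it, since $g$ would then be a front center that violates Lemma~\ref{lem:front}. So they are on $\ell(e)$, and by $(*)$ they stay there. Thus $F_0=F_1$, and by Lemma~\ref{lem:exchange} the endpoints of this side are centers of $[x,y]$. They are extreme vertices.

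In the remaining case $F_t=\{g\}$ whenever $t<1$ and $g\in F_t$. The set of these $t$ is closed and open in $[0,1)$, and it contains $0$. Hence $g\in F_1$, and $g$ is an extreme vertex.
\end{proof}

\subsection{Following a track}

A chain $[x,y]$ with center $g$ is {\em tight} if
\begin{enumerate}
\item[(i)] $u$ and $v$ are not vertices, and $g$ is not on the line of either of their edges;
\item[(ii)] $g\in\ell(e)$ for an edge $e$ contained in the chain, and $u$ and $v$ are strictly left of $\ell(e)$;
\item[(iii)] the open segments $ug$ and $gv$ both meet $\partial P$.
\end{enumerate}
Its {\em pivots} $r$ and $s$ are the points of $\partial P$ on these open segments that are nearest to $u$ and to $v$, respectively. The first and last triangles in $\Phi_g$ lie in $P$, on the right of $\ray{ug}$ and of $\ray{gv}$. So the pivots are reflex vertices at which $\mathcal O$ touches these segments from the left.

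\begin{lemma}
\label{lem:unique}
The center $g$ of a tight chain $[x,y]$ is rear, and it is the only center. No larger chain can be covered. In particular, $f(x)=y$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:front}, $g$ is not front. If it were on the line $uv$, then by (ii) the points $u$ and $v$ would be on one ray from $g$, and by (i) the nearer one would hide the other. So $g$ is rear, and $\mathcal O\cap\triangle ugv$ has $r$ and $s$ in its closure. By Lemma~\ref{lem:exchange}, for any center $g'$ the triangle $ug'v$ contains $r$ and $s$, and hence $g$. Since $g'\in H(e)$, condition (ii) forces $g'=g$. Finally, the pivots prevent $g$ from seeing beyond $u$ and $v$.
\end{proof}

Let $\Gamma$ be a track of the cell $(i,j)$, with first point $g_0$. For $a(g_0)\le x<i$, let $\lambda(x)$ be the last point $g$ of $\Gamma$ with $a(g)\le x$, and put $f_\Gamma(x)=b(\lambda(x))$. Both functions are monotone and right-continuous.

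We can evaluate them with $O(1)$ sweeps and $O(\log n)$ time. Indeed, apply Lemma~\ref{lem:exchange} to the chain $[x,j]$ and its center $g_0$. By Lemma~\ref{lem:front}, $\lambda(x)$ is the last point of $\Gamma\cap W$. Symmetrically, we can find the first point of $\Gamma$ with $b\ge j+\eps$. The limit of its $a$-value is $x_0=\inf\{x: f_\Gamma(x)>j\}$. If this set is empty, we discard $\Gamma$.

Call $x\in(x_0,i)$ {\em active} if $f_\Gamma(x)<j+1$ and $\lambda(x)\ne\lambda(i-\eps)$. The active parameters form an initial interval of $(x_0,i)$, and after this interval $f_\Gamma$ is constant.

\begin{lemma}
\label{lem:active}
If $x$ is active, then $[x,f_\Gamma(x)]$ is tight, with center $g=\lambda(x)$.
\end{lemma}

\begin{proof}
Neither $u$ nor $v$ is a vertex. Let $\Gamma$ leave $g$ along $\ell(e)$. Condition (ii) follows from Lemma~\ref{lem:turn}(b). If $g$ were on $\ell(e_j)$, or if the open segment $gv$ missed $\partial P$, then $g$ would cover the boundary slightly beyond $v$. This proves (i) and (iii) for $v$.

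Choose $x'\in(x,i)$ with $\lambda(x')\neq g$, and let $u'=\gamma(x')$. This point is also strictly left of $\ell(e)$. Every point $g'$ slightly after $g$ on $\Gamma$ is a center of $[x',j]$ but not of $[x,j]$. Apply~\eqref{eq:wind} to the chains from $u'$ and from $u$ to a point of $e$. It shows that the triangle $u'gg'$ lies in $P$, whereas the triangle $ugg'$ meets $\mathcal O$. As $g'$ tends to $g$, these points of $\mathcal O$ accumulate at a point $z$ of $ug$.

The point $z$ is not interior to $e_{i-1}$, because the triangle $ugg'$ lies in $H(e_{i-1})$. Also $z\ne g$, because the angle of $ugg'$ at $g$ is contained in that of $u'gg'$. This proves (iii) for $u$. If $g$ were on $\ell(e_{i-1})$, then $z$ would be on the open segment $u'g$, and the triangle $u'gg'$ would meet $\mathcal O$. This proves (i) for $u$.
\end{proof}

We traverse the active interval as follows, starting with $x=x_0$. While $x+\eps$ is active, we compute its tight chain. Its endpoints $u$ and $v$ both vary with $\eps$, by Lemma~\ref{lem:unique}, so each of the lines $ug$ and $gv$ contains only one vertex of $P$. Hence the pivots $r,s$ are the vertices that stop $\sweep(g,u,p_{i-1})$ and $\sweep(g,v,p_{j+1})$.

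Now move $u$ forward along its edge. Keep $g$ on its rail and on the line $ur$, and keep $v$ on its edge and on the line $gs$. Both steps are perspectivities, so the parameter of $v$ is a M\"obius function of the parameter of $u$. Stop when $u$ or $v$ reaches a vertex, when $g$ reaches the end of its edge of $\Gamma$, or when one of the segments $ru$, $rg$, $sg$, $sv$ is about to enter $\mathcal O$. Four sweeps determine the parameter $x'$ of $u$ at that moment.

Until then, the closed curve that defines $\Phi_g$ moves inside $P$. So $g$ remains a center, and the chain remains tight with the same pivots. By Lemma~\ref{lem:unique} and right-continuity, the M\"obius function equals both $f_\Gamma$ and $f$ on $[x,x')$. We call this a {\em piece}, and we continue from $x'$. Each piece costs $O(1)$ sweeps and $O(\log n)$ time.

\subsection{Computing the greedy function}

For convenience we also regard $(i,i)$ as a live cell, whose only candidate is $p_i$. Let $J(i)$ be the largest $j$ such that $(i,j)$ is live. Shrinking a live cell keeps it live, so $J$ is nondecreasing.

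We start at $(0,0)$. From $(i,j)$ we move to $(i,j+1)$ if that is a live cell, and to $(i+1,\max\{j,i+1\})$ otherwise. We stop when $i>m$. This walk has $O(m)$ steps. For $1\le i\le m$ it visits all cells $(i,j)$ with $\max\{i,J(i-1)\}\le j\le J(i)$.

By Lemma~\ref{lem:candidates}, $(i,j+1)$ can be live only if a candidate $g$ of $(i,j)$ has $b(g)=j+1$. It suffices to try the extreme vertices and the last points of the tracks. Such a point is a center of $[i,j+1]$. With it, Lemma~\ref{lem:tracks} gives the candidates of $(i,j+1)$, and that cell is live exactly when it has a candidate. When $i$ increases, any old candidate is a center of the new chain.

The halfplanes of the core are inserted and deleted in first-in-first-out order. Under $O(m)$ such updates, the upper and lower envelopes of their lines undergo $O(m)$ structural changes~\cite{CHP}. Hence, with dynamic convex hulls~\cite{BJ}, the core can be kept in search trees in $O(m\log m)$ total time, as in~\cite{BCHR}. The core of $(i,j+1)$ is obtained for the test by clipping with one more halfplane.

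We follow all tracks of all visited cells. The next lemma is proved in Section~\ref{sec:count}.

\begin{lemma}
\label{lem:count}
The number of pieces, summed over all cycles, is $O(n)$.
\end{lemma}

Let $x\in[i-1,i)$, where $1\le i\le m$. Then $f(x)\ge\max\{i+1,J(i-1)\}$. If the inequality is strict, then the cell $(i,j)$ with $j=\lceil f(x)\rceil-1$ is live and has been visited. By Lemma~\ref{lem:candidates}, $f(x)$ equals $f_\Gamma(x)$ for one of its tracks, or $b(g)$ for one of its extreme vertices with $a(g)\le x$.

Therefore, outside the pieces, $f$ is the maximum of constants that are each valid on an interval $[x,i)$, and there are $O(1)$ constants per visited cell. By sorting we obtain a partition of $[0,m)$ into intervals on which $f$ is constant or M\"obius, together with a formula for a center on each. Over all cycles there are $O(n)$ intervals, and we have used $O(n)$ sweeps and $O(n\log n)$ further time.

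\subsection{Finding an optimal guarding}

The cycle can be covered by $k$ guards exactly when $f^k(x)\ge x+m$ for some $x$, where $f^k$ is the $k$-th iterate. If $x$ has this property, then so do $f(x)$ and $x-m$. Put $z_t=f^t(0)$. Iterating $f$ from a nonpositive solution until it first becomes positive gives a solution in $[0,z_1]$, and then $z_{k+1}\ge m$.

Let $\kappa$ be the least index with $z_\kappa\ge m$. By the above, the optimum is $\kappa-1$ if $f^{\kappa-1}(x)\ge x+m$ for some $x\in[0,z_1]$, and it is $\kappa$ otherwise.

On $[0,z_1]$, the function $f^{\kappa-1}$ is the composition of the restrictions of $f$ to $[z_{t-1},z_t]$ for $t=1,\dots,\kappa-1$. If $f$ has $N$ intervals in $[0,m)$, these restrictions have $O(N+m)$ intervals in total. Two monotone piecewise M\"obius functions with $N_1$ and $N_2$ intervals are composed by a linear merge, and the result has at most $N_1+N_2$ intervals. Composing along a balanced binary tree takes $O((N+m)\log m)$ time.

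On the closure of each resulting interval, the condition $f^{\kappa-1}(x)\ge x+m$ becomes a quadratic inequality. Passing to the closure is harmless because $f^{\kappa-1}$ is nondecreasing. We test the two endpoints and the vertex of the parabola. Iterating $f$ from a solution, or from $0$ if there is none, gives the chains and their centers. Lemma~\ref{lem:center} turns the centers into guards.

It remains to answer the sweeps. The following lemma is proved in Section~\ref{sec:sweeps}.

\begin{lemma}
\label{lem:sweeps}
Consider $O(n)$ sweeps, each determined by $P$ and the earlier answers. For fixed $\delta>0$ they can be answered deterministically in $O(n\log n)$ total time if $h\le n^{1/2-\delta}$. For every $h$ they can be answered in $O((nh)^{2/3}+n\log^4n)$ expected total time.
\end{lemma}

Together with the algorithm above, this gives our main result.

\begin{theorem}
\label{thm:main}
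A minimum contiguous guarding of a polygon with $n$ vertices and $h$ holes can be computed in $O((nh)^{2/3}+n\log^4 n)$ expected time, and thus in $O(n^{4/3})$ expected time. If $h\le n^{1/2-\delta}$ for a fixed $\delta>0$, it can be computed deterministically in $O(n\log n)$ time.
\end{theorem}

\section{A Proof of Lemma~\ref{lem:count}}
\label{sec:count}

\subparagraph*{Overview}
Between consecutive pieces, either a pivot changes or the center moves to the next rail. We bound the changes of pivots by planarity. We charge each change of rail to an edge of $P$, and show that no edge is charged twice.

\vspace{8pt}
A {\em breakpoint} is a parameter that separates two consecutive pieces of a track. It is active, so by Lemmas~\ref{lem:unique} and~\ref{lem:active} it determines a tight chain, and hence a cell. Up to the period, each cell is visited at most twice, and it has $O(1)$ tracks. Since there are $O(n)$ tracks in all, it suffices to show that there are $O(n)$ distinct breakpoints.

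Suppose that the two pieces at a breakpoint have the same pivots. In both pieces $g$ is the point where the ray $\ray{ur}$ leaves $K$, so they have the same center at the breakpoint. If they also used the same rail, the first piece would not have stopped there. Hence the center is the common vertex of two consecutive rails. We call such a breakpoint a {\em corner}.

\begin{lemma}
\label{lem:planar}
Consider two tight chains, possibly on different cycles, with first endpoints $u_1\ne u_2$ and first pivots $r_1,r_2$. The open segments $u_1r_1$ and $u_2r_2$ are disjoint.
\end{lemma}

\begin{proof}
Both are maximal open segments in the interior of $P$, and each has exactly one end at a vertex. So if they meet, they cross. By symmetry, assume that $r_2$ is strictly right of $\ray{u_1r_1}$. Then the center $g_1$ of the first chain is strictly left of $\ray{u_2r_2}$.

Let $U$ be the set of interior points of $P$ that are strictly right of $\ray{u_1g_1}$. Since $g_1$ is rear, the closed curve that defines $\Phi_{g_1}$ for the first chain avoids $U$. So $\Phi_{g_1}$ is constant on each component of $U$. It is positive immediately right of the crossing. Hence it is positive along the segment from the crossing to $r_2$, and at all interior points of $P$ near $r_2$.

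Thus $g_1$ sees a neighborhood of $r_2$ in $P$, and it lies in the halfplanes of both edges at $r_2$. The intersection of these halfplanes is the reflection through $r_2$ of the closed sector that $\mathcal O$ occupies there. That sector is weakly left of $\ray{u_2r_2}$. So $g_1$ is weakly right of $\ray{u_2r_2}$, a contradiction.
\end{proof}

Consider the pairs $(e,r)$ such that some tight chain starts on the edge $e$ and has first pivot $r$. Draw one segment $ur$ for each pair, and continue it to a node placed in $\mathcal O$ next to $e$. By Lemma~\ref{lem:planar} we get a simple planar graph with $O(n)$ nodes. So there are $O(n)$ pairs.

Next, let three tight chains start at $u_1,u_2,u_3$, in this order on one edge, and let the first and third have first pivot $r$. The triangle $u_1ru_3$ is contained in the first triangle of $\Phi_{g_1}$, so it meets $\partial P$ only in $u_1u_3$ and in $r$. By Lemma~\ref{lem:planar}, the segment from $u_2$ to its pivot cannot leave this triangle. Hence that pivot is also $r$. So along an edge a pivot never returns once it has been left, and the first pivot changes at $O(n)$ breakpoints.

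The definition of a tight chain is symmetric under reflecting the plane and reversing the cycles, and either endpoint determines a tight chain. So the second pivot also changes at $O(n)$ breakpoints.

We charge each corner to an edge $e$ of its chain such that the incoming rail lies on $\ell(e)$. The next lemma completes the proof of Lemma~\ref{lem:count}.

\begin{lemma}
No edge is charged by two distinct corners.
\end{lemma}

\begin{proof}
Let the corners have tight chains $[x_1,y_1]$ and $[x_2,y_2]$, with centers $g_1,g_2\in\ell(e)$. Shift the parameters so that both chains contain the same copy of $e$, and let $\gamma(c)$ be a point of this copy. If $g_1=g_2$, then this point is a center of the union of the chains, and they coincide by Lemma~\ref{lem:unique}. So assume that $g_1$ precedes $g_2$ on $\ell(e)$.

If $y_1\ge y_2$, then both points are centers of $[c,y_2]$. By~\eqref{eq:wind}, the triangle $v_2g_1g_2$ then misses $\mathcal O$. But this triangle is on the left of $\ray{g_2v_2}$, so it meets $\mathcal O$ at the pivot on that segment. Hence $y_1<y_2$.

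Let the outgoing rail at $g_1$ lie on $\ell(e')$, where $e'$ is an edge of the first chain. Measure directions so that $e$ has direction $0$. Then $e'$ has a direction $\theta\in(0,\pi)$, and $g_2\notin H(e')$. So the second chain contains no segment of $e'$. As $y_1<y_2$, the edge $e'$ precedes $u_2$. The first chain therefore visits $u_1$, $e'$, $u_2$, $e$ in this order.

Follow the direction from $g_1$ along the first chain. At $u_1$, which is strictly left of both rails, it lies in $(\theta,\pi)$. On $e'$ it is congruent to $\theta$ modulo $\pi$, so it is at least $\theta+\pi$. At $u_2$, which is strictly left of $\ell(e)$, it therefore exceeds $2\pi$. On $e$ it is a multiple of $\pi$, so it is at least $3\pi$. This contradicts Lemma~\ref{lem:turn}(a).
\end{proof}

\section{A Proof of Lemma~\ref{lem:sweeps}}
\label{sec:sweeps}

We first reduce sweeps in $P$ to sweeps among $O(h+1)$ convex arcs, and then give two data structures for the arcs. We use the following known results.

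\begin{enumerate}
\item[(T1)] A triangulated simple polygon can be preprocessed in linear time for ray shooting in $O(\log n)$ time~\cite{HS}. Within the same bounds one can obtain the hourglass between two diagonals, in a form that supports binary search~\cite{GH}.
\item[(T2)] A polygon with $h$ holes can be preprocessed in $O(n+h^2\,\mathrm{polylog}\,h)$ time for ray shooting in $O(\log n)$ time~\cite{CW}.
\item[(T3)] For $t$ points and fixed $\beta>0$, one can build in $O(t^{2+\beta})$ time a family of {\em canonical subsets} of total size $O(t^{2+\beta})$. The points in a halfplane or triangle form a union of $O(1)$ of them, found in $O(\log t)$ time. This is a multilevel cutting tree of constant depth; see~\cite{CSW}.
\item[(T4)] For $N$ segments with $X$ crossings and $1\le\rho\le N$, the plane can be cut into $O(N/\rho+X/\rho^2)$ vertical trapezoids, each crossed by at most $\rho$ segments. The trapezoids and their lists of segments are found in $O(N\log N+X/\rho)$ expected time~\cite{BS}.
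\item[(T5)] A set of $t$ points can be preprocessed in $O(t^{4/3})$ expected time so that the points in a halfplane are counted in $O(t^{1/3})$ expected time~\cite{CZ}. By duality the same holds for counting the lines above a point.
\end{enumerate}

To remove degeneracies, we enlarge $P$ by an infinitesimal that is negligible compared with $\eps$, and we put the vertices in general position by a still smaller symbolic perturbation. A query triangle lies in the old polygon exactly when it lies in the interior of the new one. The old answers are the limits of the new ones. The answers do not depend on our random choices, and so neither do the queries.

\subsection{From the polygon to convex arcs}

We use the corridor decomposition of~\cite{KMM}. Triangulate $P$ and repeatedly delete leaves of the dual graph. The triangles that are left with degree three are the {\em junctions}; if there are none, we choose one remaining triangle. There are $O(h+1)$ junctions. The other triangles of $P$ form $O(h+1)$ simple polygons, called {\em corridors}. Each is attached to junctions by one or two diagonals, called its {\em doors}.

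A corridor is {\em open} if a segment inside it joins two doors. In that case the shortest paths between corresponding endpoints of the doors are convex. With the doors they bound the {\em hourglass}, which contains every segment in the corridor that joins two of its points.

Let $M$ be the union of the junctions and the hourglasses of the open corridors. Its {\em fences} are the two paths of each open corridor, the doors of the other corridors, and the vertices and edges of $P$ that belong to junctions. We split the fences into $k=O(h+1)$ convex or concave $x$-monotone {\em arcs}. The arcs do not cross, and they have $O(n)$ vertices in total. A segment in the interior of $P$ with both ends in junctions traverses each corridor from door to door. So it stays in $M$ and meets no fence.

To shoot a ray, we first shoot it inside the corridor of its origin, using (T1). If it starts in or reaches a junction, we find the first arc that it meets from there. Up to that arc it stays in $M$. The arc is either on $\partial P$, or in a corridor that the ray does not traverse. One more local shot finishes the query.

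Consider now $\sweep(A,B,C)$ for a nondegenerate triangle. By shooting two rays and shortening $BC$, we may assume that $AB$ and $BC$ lie in the interior of $P$. Suppose that the sweep is stopped at $Y$ by a vertex $r$ on $AY$. Then $r$ is the first vertex of $P$ in the triangle $ABC$, in angular order around $A$. It suffices to find a small set of vertices of $P$ that contains $r$, and to select the first of those that lie in the triangle.

Declare the triangles containing $A$, $B$, and $C$ to be junctions for this query. Add $O(1)$ branching triangles, found by lowest common ancestors, so that every corridor again has at most two doors. This replaces at most three corridors by $O(1)$ new ones. We call the arcs of the replaced corridors {\em exceptional}.

In the new decomposition, $AB$ and $BC$ lie in $M$ and meet no fence. The same holds for $AY'$ whenever $Y'$ precedes $Y$ on $BC$. Indeed, each part of $AY'$ in a corridor joins two doors, or joins a door to the point $Y'$ of the hourglass. Hence the growing triangle meets no fence before $Y$, and $r$ is a vertex of a fence.

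On a single convex arc, the first vertex met is an endpoint or a point of tangency from $A$, so it is found in $O(\log n)$ time. By (T1) this handles the new fences. What remains is the case in which $r$ lies on an old arc that is not exceptional.

\subsection{Few holes}

Let $h\le n^{1/2-\delta}$, and let $\beta>0$ be small in terms of $\delta$. We shoot rays by (T2).

We build a tree of vertical slabs with degree $\lceil k^\beta\rceil$ and constant depth, in which each leaf contains one arc endpoint. An arc is {\em short} at a node if it has an endpoint in its slab. Each node stores the sorted list of the arcs that span its slab.

A {\em block} is a union of consecutive children of a node. For every block we clip the short arcs of the node to it, pick one point on each, and apply (T3) to these points. For each canonical subset we store the upper and lower hulls of the vertices of $P$ on its clipped arcs. Such a hull of $t$ noncrossing arcs consists of $O(t)$ subarcs and bridges. We store the subarcs by pointers, and we find them in $O(t\log (t+1)\log n)$ time by computing the envelope of the arcs and scanning it.

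We also apply (T3) to the set of all arc endpoints, and store the leftmost and rightmost point of each canonical subset. Finally, we number the arcs consistently with their vertical order and preprocess them for point location. The total time is $O(n\log n+k^{2+O(\beta)}\log n)=O(n\log n)$.

Given a query, we cut $AB$ and $BC$ into $O(1)$ closed segments. The cuts are at their crossings with exceptional arcs, at the abscissas of $A$ and $C$, and at the abscissas of the leftmost and rightmost arc endpoints in the triangle $ABC$. Assume that the triangle $ABY$ lies above the line $AY$. The other case is symmetric, and we try both.

\begin{lemma}
\label{lem:strip}
One of these segments, say $\sigma$, passes vertically above $r$ and has the following property. Every point that is vertically below $\sigma$ and above the line $AY$ lies in the triangle $ABY$.
\end{lemma}

\begin{proof}
Write $p_x$ for the abscissa of $p$, and assume by symmetry that $A_x<r_x<Y_x$. Let $\sigma$ be the segment through which the upward ray from $r$ leaves the triangle $ABY$; if there are two, take the left one. It does not extend left of $A_x$. If $\sigma\subseteq BC$, then its part above the line $AY$ lies in $BY$ and does not extend right of $Y_x$. The claim follows by convexity.

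If $\sigma\subseteq AB$, it suffices to show that $\sigma$ does not extend right of $Y_x$. This is clear unless $Y_x<B_x$, and in that case $C_x\le Y_x$. If $C_x\ge r_x$, the cut at $C_x$ suffices. Otherwise follow the arc of $r$ to the right. It meets neither $AB$ nor $BC$, and $AC$ is on its left, so it ends inside the triangle $ABC$. Hence the rightmost arc endpoint $p$ in that triangle has $p_x\ge r_x$. As a vertex of $P$, it lies in the triangle $AYC$, so $p_x\le Y_x$. The cut at $p_x$ suffices.
\end{proof}

We process each of the $O(1)$ segments as if it were $\sigma$. Its range of abscissas consists of $O(1)$ blocks and parts of at most two leaves. One of these contains $r$.

Suppose that the arc of $r$ is short at the corresponding node. At a leaf we test this arc directly. In a block, $\sigma$ crosses no arc, so the clipped arcs below $\sigma$ are those whose chosen points are below its line. They form $O(1)$ canonical subsets. By Lemma~\ref{lem:strip}, none of their vertices is above the line $AY$. So $r$ is the point of tangency from $A$ to one of their upper hulls.

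Otherwise the arc of $r$ spans the slab of the node. The vertical segment from $r$ to $\sigma$ lies in the triangle $ABY$. So this arc is the highest one below $\sigma$, in the list of the node, that is not exceptional. We find it by locating a point of $\sigma$ among all arcs and then searching the list by arc number.

A query thus takes $O(\log n)$ time. This proves the first bound of Lemma~\ref{lem:sweeps}.

\subsection{Many holes}

We have to find the first arc, other than the exceptional ones, that is met by a growing triangle or segment. We start with a counting structure.

\begin{lemma}
\label{lem:graphs}
Consider the graphs of $t$ continuous piecewise linear functions on $\mathbb R$, with $N=O(n)$ edges and $O(t^2)$ crossings in total, and let $\rho\ge1$. After $O((N+t^2/\rho)(\rho^{1/3}+\log n))$ expected preprocessing time, the graphs above a query point can be counted in $O(\rho^{1/3}+\log n)$ expected time.
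\end{lemma}

\begin{proof}
Apply (T4), or use a single trapezoid if $\rho>N$, and prepare the result for point location. In each trapezoid, clip the crossing edges and store them in a segment tree. A node of depth $d$ holds $O(\rho/2^d)$ edges, and we apply (T5) to their lines. The sums over $d$ are geometric. So the preprocessing takes $O(\rho^{1/3})$ time per edge, and the clipped edges vertically above a point are counted in $O(\rho^{1/3})$ time.

We must add the number of graphs that pass on or above the top side of the trapezoid. As a function of the abscissa, this number changes only where a clipped edge starts or ends on the top side. So it is known up to an additive constant. We process the trapezoids from top to bottom, and find each constant by one query just above the top side.
\end{proof}

Put $\rho=\max\{1,h^2/n\}$. Place the arcs in random order at the leaves of a balanced binary tree $\mathcal T$. For each node of $\mathcal T$, say of depth $d$, we build a structure that tests whether a triangle meets one of its arcs.

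The structure is a balanced binary tree of slabs on the endpoints of these arcs~\cite{CEGS}. Each slab stores two sets. The first consists of the arcs that span it but do not span its parent, clipped to the slab and prepared for point location. The second consists of its short arcs, also clipped.

A line $y=\mu x+c$ meets a clipped arc exactly when $c$ lies between the minimum and the maximum of $y-\mu x$ on that arc. These are piecewise linear functions of $\mu$. Two maximum functions cross $O(1)$ times, because two noncrossing arcs have $O(1)$ common upper tangents. The same holds for the minimum functions. In a slab of depth $d'$ we apply Lemma~\ref{lem:graphs}, with parameter
\[
\rho_{d+d'}=\max\{1,\rho/2^{d+d'}\},
\]
to the maximum functions, to the minimum functions, and to the lines dual to the arc endpoints in the slab. The difference of the first two counts is the number of short arcs met by a line. The third count gives the number of endpoints below a line.

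A query segment visits $O(1)$ slabs at each depth, and stops at the leaves and at the slabs that it spans. In every visited slab, the first set is ordered vertically. So only its two arcs directly above and below the left end of the clipped segment need to be tested. In a spanned slab we test the short arcs against the line of the segment, and at a leaf we test them directly. The same search counts the arc endpoints vertically below the segment.

A signed sum of these counts over the three sides gives the number of endpoints in a triangle. The triangle meets an arc exactly when one of its sides does or this number is positive. So a test at depth $d$ of $\mathcal T$ takes $O((\rho/2^d)^{1/3}+\log^2n)$ expected time.

For fixed $d$ and $d'$, the clipped arcs have $O(n)$ edges in total. There are at most $2^{d+d'}$ slabs, each with $t=O(k/2^{d+d'})$ short arcs. The sum of $t^2/\rho_{d+d'}$ over these slabs is $O(k^2/\rho)=O(n)$. Hence the expected preprocessing time is
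\[
\sum_{d,d'}O\big(n(\rho_{d+d'}^{1/3}+\log n)\big)=O(n\rho^{1/3}+n\log^3n).
\]

To answer a query, we traverse $\mathcal T$ depth-first from left to right, starting with the whole triangle. We enter a node only if the current triangle meets one of its arcs. At the leaf of an arc that is not exceptional, we shrink the triangle to just before its first contact with that arc.

The $q$-th node of depth $d$ is entered only if it contains an exceptional arc, or if it contains the earliest of the other arcs in the first $q$ nodes of that depth. The latter event has probability $O(1/q)$. So the expected number of tests at depth $d$ is $O(d+1)$, and the expected query time is
\[
\sum_d O\big((d+1)((\rho/2^d)^{1/3}+\log^2n)\big)=O(\rho^{1/3}+\log^4n).
\]
Since $n\rho^{1/3}=O(n+(nh)^{2/3})$, this completes the proof of Lemma~\ref{lem:sweeps}.

\section{Conclusions}

Contiguous boundary guarding reduces to a linear number of triangle sweeps, with or without holes. This extends the optimal $O(n\log n)$ bound to polygons with up to $n^{1/2-\delta}$ holes, and it gives $O(n^{4/3})$ expected time for all polygons. By Theorem~\ref{thm:lower}, near-linear time for $n^{1/2+\delta}$ holes would require a polynomial improvement for Hopcroft's problem. In the other direction, the exponent $1/3$ enters our analysis only through (T5).

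We have not obtained the bound $O((nh)^{2/3}+n\log n)$ when $h$ is close to $\sqrt n$, and our algorithm for many holes is randomized. Both gaps lie entirely in Lemma~\ref{lem:sweeps}.

\end{document}
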